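\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb{PR}^d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title[Equilibrium states for fiber-bunched cocycles]{Gibbs equilibrium states for fiber-bunched matrix cocycles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

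\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Mohammadpour and Varandas: for a $1$-typical fiber-bunched cocycle $\A$ over a mixing subshift of finite type there is $t_*>0$ such that the potential $\{t\log\|\A^n\|\}_{n\ge1}$ has a unique equilibrium state for every $t>-t_*$, this state is a Gibbs measure, and the pressure is analytic on $(-t_*,t_*)$. The proof uses no stationary measures, Oseledets subspaces or large deviation theorems. We also show that these states are weak Bernoulli, and that they are $\psi$-mixing for $t\ge0$ but in general not for $t<0$.
\end{abstract}

\maketitle

\section{Introduction}

The thermodynamic formalism of matrix cocycles replaces Birkhoff sums by logarithms of norms of matrix products. Consider a mixing subshift of finite type $(\Sigma,\sigma)$ and a H\"older map $\A:\Sigma\to \mathrm{GL}(d,\R)$. Put $\A^n(x)=\A(\sigma^{n-1}x)\cdots\A(x)$ and $\Phi_\A=\{\log\|\A^n\|\}_{n\ge1}$. An \emph{equilibrium state} for $t\Phi_\A$ is an invariant probability measure $\eta$ that maximizes
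\[
h_\eta(\sigma)+t\lambda_1(\eta,\A),\qquad\text{where}\quad \lambda_1(\eta,\A)=\lim_{n\to\infty}\frac1n\int\log\|\A^n\|\,d\eta .
\]
For $t\ge0$ the potential is sub-additive. By Feng \cite{Feng}, it has a unique equilibrium state, which is a Gibbs measure, as soon as the norms are quasi-multiplicative. Park \cite{Park} verified this condition under the pinching and twisting hypotheses of Bonatti and Viana \cite{BV}.

For $t<0$ quasi-multiplicativity is not enough. The norm of a product may be much smaller than the product of the norms, and such products now receive a large weight. Uniqueness can in fact fail \cite{MQ}. Rush \cite{Rush} treated small negative $t$ for one-step cocycles, and Mohammadpour and Varandas \cite{MV} extended his result to fiber-bunched ones. Both proofs start from the spectral theory of Park and Piraino \cite{PP}, which rests on the analysis of $u$-states in \cite{BV}. They identify the eigenmeasure of a transfer operator with the law of an Oseledets direction, and obtain the Gibbs property from its regularity, which they prove with the large deviation estimates of \cite{GS,PP,Rush}. For uniqueness they show that every equilibrium state has a simple top exponent and then apply Ledrappier's theorem on $g$-measures.

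In this paper we prove the theorem of \cite{MV} without any of these results. There are three steps.
\begin{enumerate}
\item Pinching and twisting provide finitely many words along which the cocycle is almost of rank one, with directions in general position. Quasi-multiplicativity follows at once. A union bound gives contraction on average in projective space, and hence a spectral gap.
\item For small $|t|$, the spectral gap evaluates the sum of $|\A^nv|^t$ over all words of length $n$, uniformly in the vector $v$. The average of $|Gv|^t$ over the unit sphere is comparable to $\|G\|^t$ when $t>-1$, so the same estimate holds with a matrix in place of $v$. Applied to $\A$ and to its adjoint, it gives the Gibbs property.
\item The same average shows that the pressure is differentiable in the direction of each cylinder function. This determines the mass that an equilibrium state gives to each cylinder.
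\end{enumerate}
Apart from textbook material, the proof quotes only the existence of holonomies and the perturbation theory of a simple eigenvalue.

Several ingredients are borrowed. The conclusions of step (1) are essentially those of \cite{Park} and \cite{PP} (see also \cite{DKP}); only their proof is different. Families of proximal matrices in general position go back to Abels, Margulis and Soifer \cite{AMS}. Resampling them inside a random product is the starting point of Gou\"ezel's pivoting method \cite{Gou}, adapted to matrices by P\'eneau \cite{Pen}. We need only one good position, so no pivotal times have to be constructed. The passage from contraction to a spectral gap is due to Le Page \cite{LP}. For independent matrices the adjoint walk is used in \cite{GL,GQX}, and Rush \cite{Rush2} combines it with Lebesgue measure for $-1<t<0$ in $\mathrm{SL}(2,\R)$. Uniqueness from differentiability is the classical tangent functional argument \cite[\S9.5]{Wal}, and for $t\ge0$ we follow Bowen \cite{Bow} and Feng \cite{Feng}.

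The results are stated in Section~\ref{s:statements}, and Section~\ref{s:prelim} fixes notation. Step (1) is carried out in Sections~\ref{s:cocycles} and~\ref{s:operator}, and steps (2) and (3) in Section~\ref{s:gibbs}. Section~\ref{s:mixing} is a complement on mixing.

\section{Statement of the main results}\label{s:statements}

From now on $(\Sigma,\sigma)$ is a two-sided topologically mixing subshift of finite type, $\Sigma_n$ is its set of admissible words of length $n$, and $[I]=\{x:x_0\cdots x_{n-1}=I\}$ for $I\in\Sigma_n$. Fiber bunching and $1$-typicality are recalled in Section~\ref{s:cocycles}. Set
\[
\|\A(I)\|=\max_{x\in[I]}\|\A^{|I|}(x)\|,\qquad Z_n(t)=\sum_{I\in\Sigma_n}\|\A(I)\|^t,\qquad P(t)=\limsup_{n\to\infty}\frac1n\log Z_n(t).
\]
For a fiber-bunched cocycle, $P(t)$ is the topological pressure $P(\sigma,t\Phi_\A)$, by the bounded distortion \eqref{e:bd}. An invariant probability measure $\mu$ is a \emph{Gibbs measure} for $t\Phi_\A$ if, for some $C\ge1$,
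\[
C^{-1}\le\frac{\mu[I]}{e^{-nP(t)}\|\A^n(x)\|^t}\le C\qquad(n\ge1,\ I\in\Sigma_n,\ x\in[I]).
\]

\begin{maintheorem}[Mohammadpour--Varandas \cite{MV}]\label{t:A}
Let $\A:\Sigma\to\mathrm{GL}(d,\R)$ be fiber-bunched and $1$-typical. Then there is $t_*>0$ with the following properties.
\begin{enumerate}
\item For every $t\in(-t_*,+\infty)$ the potential $t\Phi_\A$ has exactly one equilibrium state $\mu_t$, and $\mu_t$ is a Gibbs measure.
\item On $(-t_*,t_*)$ the function $P$ is real analytic and $P'(t)=\lambda_1(\mu_t,\A)$.
\end{enumerate}
\end{maintheorem}

For $d=1$ this is the classical theory of H\"older potentials, so we assume $d\ge2$.

The second theorem of \cite[\S2.1]{MV} asserts that, for all $t>-t_*$, the measure $\mu_t$ is totally ergodic, weak Bernoulli, quasi-Bernoulli and $\psi$-mixing. Here \emph{quasi-Bernoulli} means that $\mu_t[IJ]/(\mu_t[I]\mu_t[J])$ is bounded away from $0$ and $\infty$, and \emph{$\psi$-mixing} means that
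\begin{equation}\label{e:psi}
\lim_{n\to\infty}\ \sup_{I,J}\left|\frac{\mu_t([I]\cap\sigma^{-n-|I|}[J])}{\mu_t[I]\,\mu_t[J]}-1\right|=0 .
\end{equation}
That assertion has to be amended as follows.

\begin{maintheorem}\label{t:B}
The measure $\mu_t$ is weak Bernoulli, hence totally ergodic, for all $t>-t_*$, and it is $\psi$-mixing for all $t\ge0$. There is a $1$-typical fiber-bunched cocycle for which $\mu_t$ is not $\psi$-mixing for any $t\in(-t_*,0)$, and not quasi-Bernoulli for any $t\ne0$.
\end{maintheorem}

\section{Preliminaries}\label{s:prelim}

\subsection{Subshifts of finite type}
Let $Q$ be the transition matrix of $\Sigma$, and fix $m_0$ with $Q^{m_0}>0$. The metric on $\Sigma$ is $d(x,y)=2^{-\min\{|i|:\,x_i\ne y_i\}}$. The same formula defines a metric on the space $\Sigma^-$ of \emph{pasts} $x=(x_i)_{i\le0}$. If a word $W$ can follow a past $x$, then $xW$ is again regarded as a past. Sums involving a concatenation run over admissible concatenations only.

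We write $a\asymp b$ if $a/b$ lies between two positive constants. Constants may depend on the cocycle and on the parameters called $t,s,U,\eps$. They never depend on the remaining words, lengths, points, vectors or matrices.

\subsection{Norms and projective space}
All norms are Euclidean. For a nonzero $d\times d$ matrix $G$ put $\gamma(G)=\|\wedge^2G\|/\|G\|^2\le1$. By the singular value decomposition there is a unit vector $u$ such that
\begin{equation}\label{e:svd}
\|G\|\,|\langle u,v\rangle|\le|Gv|\le\|G\|\,|v|\qquad(v\in\R^d).
\end{equation}
For $t>-1$ the integral of $|\langle u,v\rangle|^t$ over the unit sphere is finite, positive and independent of $u$. Therefore
\begin{equation}\label{e:sphere}
\int_{|v|=1}|Gv|^t\,dv\asymp\|G\|^t\qquad(t>-1).
\end{equation}
On the projective space $\PR$ we use the metric $d(\bar u,\bar v)=|u\wedge v|/(|u||v|)$. It satisfies $d(\overline{Hv},\bar v)\le\|H-\Id\|$ for every invertible $H$.

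\subsection{Perturbation of a simple eigenvalue}

\begin{thm}[{\cite[IV.3.5 and VII.1.3]{Kato}}]\label{t:kato}
Let $\LL$ be a bounded operator on a complex Banach space whose powers converge in norm to a projection of rank one. On a neighborhood of $\LL$ there are holomorphic maps $\mathcal M\mapsto\rho(\mathcal M)\in\mathbb C\setminus\{0\}$ and $\mathcal M\mapsto\Pi(\mathcal M)$, with $\rho(\LL)=1$, such that $\rho(\mathcal M)^{-n}\mathcal M^n\to\Pi(\mathcal M)$ in norm.
\end{thm}

\section{Linear cocycles}\label{s:cocycles}

\subsection{Fiber bunching and holonomies}
A $\theta$-H\"older cocycle $\A$ is \emph{fiber-bunched} if $\|\A(x)\|\|\A(x)^{-1}\|<2^\theta$ for all $x$. Call $x,y\in\Sigma$ a \emph{stable pair} if they agree on $[k,\infty)$ for some $k$, and an \emph{unstable pair} if they agree on $(-\infty,-k]$ for some $k$. The pair is \emph{local} if one can take $k=0$. With $\A^{-n}(x)=\A^n(\sigma^{-n}x)^{-1}$, the holonomies of such pairs are
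\[
H^s_{y\leftarrow x}=\lim_{n\to+\infty}\A^n(y)^{-1}\A^n(x),\qquad H^u_{y\leftarrow x}=\lim_{n\to-\infty}\A^n(y)^{-1}\A^n(x).
\]
For local pairs, fiber bunching makes consecutive terms differ by at most $C\kappa^{|n|}d(x,y)^\theta$, with $\kappa<1$. So the limits exist, and both kinds of holonomy have the following standard properties (see \cite{BV,KS}).
\begin{itemize}
\item[(H1)] $H_{z\leftarrow y}H_{y\leftarrow x}=H_{z\leftarrow x}$ and $\A^n(y)=H_{\sigma^ny\leftarrow\sigma^nx}\,\A^n(x)\,H_{x\leftarrow y}$.
\item[(H2)] $\|H_{y\leftarrow x}-\Id\|\le Cd(x,y)^\theta$ for local pairs. In particular, local holonomies and their inverses are bounded.
\item[(H3)] For each fixed $k$, the holonomy is continuous on the corresponding compact set of pairs.
\end{itemize}
If $x,y\in[I]$, comparing both with the point that has the past of $x$ and the future of $y$ gives $\|\A^{|I|}(x)\|\asymp\|\A^{|I|}(y)\|$. Thus
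\begin{equation}\label{e:bd}
\|\A^{|I|}(x)\|\asymp\|\A(I)\|\qquad(x\in[I]).
\end{equation}
Note also that $\|\A(IJ)\|\le\|\A(I)\|\|\A(J)\|$, and that adding a bounded number of letters to $I$ changes $\|\A(I)\|$ by a bounded factor.

\subsection{Typical cocycles}\label{ss:typical}
The cocycle is \emph{$1$-typical} if there are a periodic point $p$ and a point $z\ne p$, equal to $p$ in all but finitely many coordinates, such that:
\begin{itemize}
\item (pinching) the eigenvalues of $\A^{\mathrm{per}(p)}(p)$ are simple and have distinct moduli;
\item (twisting) if $e_1,\dots,e_d$ are its eigenvectors and $T=H^s_{p\leftarrow z}H^u_{z\leftarrow p}$, then any $d$ of the vectors $e_1,\dots,e_d,Te_1,\dots,Te_d$ are linearly independent.
\end{itemize}
Let $q=2\,\mathrm{per}(p)$. We use only the following consequence.
\begin{itemize}
\item[(T)] The matrix $\Gamma=\A^q(p)$ has eigenvalues $\chi_1>\dots>\chi_d>0$, and in its eigenbasis all entries $T_{jk}$ of $T$ are nonzero.
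\end{itemize}

These hypotheses are invariant under time reversal. Let $x'_i=x_{-i}$, and define the \emph{adjoint cocycle} on the reversed subshift by $\A'(x')=\A(x)^*$. It is fiber-bunched, and $(\A')^n(x')=\A^n(\sigma^{1-n}x)^*$. Hence $\|\A'(I')\|=\|\A(I)\|$, where $I'$ is $I$ read backwards. Since $T=\lim_{k\to\infty}\Gamma^{-k}\A^{2kq}(\sigma^{-kq}z)\Gamma^{-k}$, the matrices of $\A'$ attached to $(\sigma^{-1}p)'$ and $(\sigma^{-1}z)'$ are $\Gamma^*$ and $T^*$. So $\A'$ satisfies (T).

\subsection{Reduction to a one-sided cocycle}
We make the usual change of coordinates. Let $\hat x$ be obtained from $x\in\Sigma$ by replacing $(x_i)_{i>0}$ with a fixed continuation of the symbol $x_0$, and set
\[
\mathcal C(x)=H^u_{\hat x\leftarrow x},\qquad B(x)=\mathcal C(\sigma x)\A(x)\mathcal C(x)^{-1}.
\]
Truncating the limit that defines $H^u$ gives $\|\mathcal C(x)-\mathcal C(y)\|\le C\kappa^n+C^nd(x,y)^\theta$ for all $n\ge1$. Taking $n$ to be a small multiple of $-\log d(x,y)$ shows that $\mathcal C$ is H\"older. Therefore $B$, with the holonomies $\mathcal C(y)H_{y\leftarrow x}\mathcal C(x)^{-1}$, satisfies (H1)--(H3) and (T), possibly with a smaller $\theta$. \emph{Until the end of Section~\ref{s:operator}, the symbols $H,\Gamma,T,\theta$ refer to $B$.}

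The local unstable holonomies of $B$ are the identity. By (H1), $B^n(y)$ then depends only on $(y_i)_{i\le n}$. For a past $x$ and a word $W\in\Sigma_n$ that can follow it, we may thus put $B_W(x)=B^n(y)$, where $y$ is any point with past $x$ and $y_1\cdots y_n=W$. We have
\begin{equation}\label{e:words}
B_{IJ}(x)=B_J(xI)B_I(x),\qquad\|B_W(x)\|\asymp\|\A(W)\|.
\end{equation}
If two pasts $x,\tilde x$ end with the same symbol, then (H1) and (H2) give
\begin{equation}\label{e:pasts}
B_W(\tilde x)=H_2B_W(x)H_1,\quad\|H_1-\Id\|\le Cd(x,\tilde x)^\theta,\quad\|H_2-\Id\|\le C2^{-n\theta}d(x,\tilde x)^\theta,
\end{equation}
where $H_1,H_2$ are local stable holonomies.

\subsection{Schottky words}
The next lemma is the only place where (T) is used. Its point is that one exceptional set depends only on what precedes the word $K_i$, and the other only on what follows it.

\begin{lem}\label{l:schottky}
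For every $\eps>0$ there are $c>0$ and distinct words $K_1,\dots,K_{16d}$ of equal length, which can follow the symbol $p_0$ and end with $p_0$, with the following property. Let $x$ be a past ending with $p_0$, let $V\ne0$ be a $d\times d$ matrix, and let $J$ be a possibly empty word that can follow $p_0$. There are sets of indices $E^-(x,V)$ and $E^+(J)$, each with fewer than $d$ elements, such that for $i\notin E^-(x,V)\cup E^+(J)$,
\[
\|B_{K_iJ}(x)V\|\ge c\,\|B_{K_iJ}(x)\|\,\|V\|\qquad\text{and}\qquad\gamma(B_{K_iJ}(x)V)\le\eps .
\]
\end{lem}

\begin{proof}
\emph{General position.} Let $(e_k)$ be the eigenbasis of $\Gamma$ and $(f_k)$ the dual basis, so that $\chi_1^{-n}\Gamma^n\to e_1f_1^*$. For $1\le i\le16d$ let $z^i=\sigma^{qi}z$. By (H1), $T_i:=H^s_{p\leftarrow z^i}H^u_{z^i\leftarrow p}=\Gamma^iT\Gamma^{-i}$. Hence
\[
T_i\,e_1f_1^*\,T_i=a_ib_i^*,\qquad a_i=\sum_k\chi_k^{i}T_{k1}e_k,\qquad b_i=\sum_k\chi_k^{-i}T_{1k}f_k .
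\]
For $u\ne0$, the functions $i\mapsto\langle u,a_i\rangle$ and $i\mapsto\langle u,b_i\rangle$ are, by (T), nontrivial combinations of $d$ distinct real exponentials. By Rolle's theorem each has fewer than $d$ zeros. So the $d$-th smallest of the numbers $|\langle u,a_i\rangle|$ is a positive continuous function on the unit sphere, and likewise for $b_i$. Let $\delta>0$ be a lower bound for both functions. By \eqref{e:svd}, for nonzero matrices $L$ and $R$, each of the sets
\begin{equation}\label{e:sets}
\{i:|La_i|<\delta\|L\|\},\qquad\{i:|R^*b_i|<\delta\|R\|\}
\end{equation}
has fewer than $d$ elements. For $i$ outside both, $\|La_ib_i^*R\|\ge\delta^2\|L\|\|R\|$.

\emph{The words.} Fix $k_0$ such that every $z^i$ agrees with $p$ outside $(-k_0,k_0)$. Let $N\ge k_0$ be a large multiple of $q$, and let $K_i$ be the word $z^i_{-N+1}\cdots z^i_N$ written twice. These words are distinct because the points $z^i$ are. Let $n=4N+|J|$, and let $y\in\Sigma$ have past $x$ and $y_1\cdots y_n=K_iJ$. Define $y^-$, $y^\circ$ and $y^+$ by replacing the coordinates of $y$ with those of $p$ on $[0,\infty)$, on $[2N,\infty)$ and on $(-\infty,4N]$, respectively. Write $H_j(w,\tilde w)$ for $H_{\sigma^jw\leftarrow\sigma^j\tilde w}$. Since local unstable holonomies are trivial, (H1) gives
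\begin{align*}
B^N(y)&=H^u_N(y,y^-)\,B^N(y^-),\\
B^{2N}(\sigma^Ny)&=H^u_{3N}(y,y^\circ)\,H^s_{3N}(y^\circ,p)\,\Gamma^{2N/q}\,H^s_N(p,y^\circ),\\
B^{n-3N}(\sigma^{3N}y)&=H^s_n(y,y^+)\,B^{n-3N}(\sigma^{3N}y^+)\,H^s_{3N}(y^+,y).
\end{align*}
On $[-N,N]$ the points $\sigma^Ny,\sigma^{3N}y,\sigma^Ny^\circ$ agree with $z^i$, and the points $\sigma^Ny^-,\sigma^{3N}y^\circ,\sigma^{3N}y^+$ agree with $p$. All the pairs above are covered by (H3) with $k=k_0$. Hence, as $N\to\infty$ and uniformly in $x$ and $J$,
\[
H^u_N(y,y^-),\,H^u_{3N}(y,y^\circ)\to H^u_{z^i\leftarrow p},\quad H^s_N(p,y^\circ),\,H^s_{3N}(y^+,y)\to H^s_{p\leftarrow z^i},\quad H^s_{3N}(y^\circ,p)\to\Id .
\]
Multiplying the three identities, we get
\[
B_{K_iJ}(x)=\chi_1^{2N/q}\,H\,L\,S\,B^N(y^-),\qquad S\to T_i\,e_1f_1^*\,T_i=a_ib_i^*,
\]
where $H=H^s_n(y,y^+)$ is a local holonomy and $L=B^{n-3N}(\sigma^{3N}y^+)$.

The matrix $L$ depends only on $J$, and $R=B^N(y^-)V$ depends only on $(x,V)$. Let $E^+(J)$ and $E^-(x,V)$ be the two sets \eqref{e:sets}. If $N$ is large and $i$ belongs to neither, then
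\[
\|LSR\|\ge\tfrac12\delta^2\|L\|\|R\|,\qquad\text{and so}\qquad\gamma(HLSR)\le C\delta^{-4}\|\wedge^2S\|,
\]
with $C$ independent of $N$. Since $a_ib_i^*$ has rank one, we can fix $N$ so that the last quantity is at most $\eps$. For this $N$ we have $\|L\|\asymp\|B_{K_iJ}(x)\|$ and $\|R\|\asymp\|V\|$, and the lemma follows.
\end{proof}

\begin{cor}\label{c:qm}
There is $m\ge1$ such that any two words $I,J$ can be joined by some $K\in\Sigma_m$ with $\|\A(IKJ)\|\asymp\|\A(I)\|\|\A(J)\|$.
\end{cor}

\begin{proof}
Add $m_0$ letters after $I$ to get a word $\tilde I$ ending with $p_0$, and $m_0$ letters before $J$ to get a word $\tilde J$ that can follow $p_0$. Take a past $x$ that $I$ can follow. Apply Lemma~\ref{l:schottky}, with $\eps=1$, to the past $x\tilde I$, the matrix $B_{\tilde I}(x)$ and the word $\tilde J$. By \eqref{e:words}, some word $\tilde IK_i\tilde J$ satisfies the lower bound. The upper bound is submultiplicativity.
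\end{proof}

\section{Transfer operator}\label{s:operator}

\subsection{Contraction on average}
Let $Q\omega=\Lambda\omega$, where $\omega$ is a positive Perron eigenvector. We continue a past $x$ at random, by the Parry chain with transition probabilities $Q_{ab}\,\omega_b/(\Lambda\omega_a)$. A continuation $W$ of length $n$ with last letter $b$ has probability
\begin{equation}\label{e:parry}
\Prob_x(W)=\Lambda^{-n}\omega_b/\omega_{x_0}.
\end{equation}
Below, $W$ is this random word and $\E_x$ denotes expectation. Put $D=\max\|B\|\cdot\max\|B^{-1}\|$.

\begin{lem}\label{l:good}
For every $\eps>0$ there are $c,C>0$ and $\kappa<1$ such that, for every past $x$, every matrix $V\ne0$ and all $k\le n$, with probability at least $1-C\kappa^k$,
\begin{equation}\label{e:good}
\|B_W(x)V\|\ge cD^{-k}\|B_W(x)\|\|V\|\qquad\text{and}\qquad\gamma(B_W(x)V)\le\eps .
\end{equation}
\end{lem}

\begin{proof}
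Take the words $K_i$ of Lemma~\ref{l:schottky} and let $\ell=m_0+|K_i|$. Consider the first $\lfloor k/\ell\rfloor$ consecutive blocks of length $\ell$ in $W$. Call a block \emph{marked}, with \emph{label} $i$, if it ends with $p_0K_i$. Whatever precedes it, a block is marked with probability at least some $\beta>0$. So the number $r$ of marked blocks satisfies $\E_x2^{-r}\le(1-\beta/2)^{\lfloor k/\ell\rfloor}$.

Condition on the set of marked blocks and on all letters of $W$ outside the words $K_i$ that end them. By \eqref{e:parry}, the labels $i_1,\dots,i_r$ are then independent and uniform in $\{1,\dots,16d\}$. At the $j$-th marked block write $W=I_jK_{i_j}J_j$. Say that $j$ is \emph{left-bad} if $i_j\in E^-(xI_j,B_{I_j}(x)V)$, and \emph{right-bad} if $i_j\in E^+(J_j)$.

The first of these sets is determined by $i_1,\dots,i_{j-1}$. Revealing the labels from left to right, we see that any $l$ prescribed indices are all left-bad with probability at most $16^{-l}$. So the probability that at least $r/2$ indices are left-bad is at most $2^r16^{-r/2}=2^{-r}$. Revealing the labels from right to left gives the same bound for right-bad indices. Thus, outside an event of total probability at most $2\,\E_x2^{-r}\le C\kappa^k$, some $j$ is neither left-bad nor right-bad.

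For this $j$, Lemma~\ref{l:schottky} gives $\gamma(B_W(x)V)\le\eps$ and
\[
\|B_W(x)V\|\ge c\,\|B_{K_{i_j}J_j}(xI_j)\|\,\|B_{I_j}(x)V\|\ge\frac{c\,\|B_W(x)\|\,\|V\|}{\|B_{I_j}(x)\|\,\|B_{I_j}(x)^{-1}\|}.
\]
The denominator is at most $D^k$, because $|I_j|\le k$.
\end{proof}

For $\xi=(x,\bar v)\in\Sigma^-\times\PR$ with $|v|=1$, define
\[
\xi W=\bigl(xW,\overline{B_W(x)v}\bigr),\qquad\Theta_W(\xi)=\frac{\|\wedge^2B_W(x)\|}{|B_W(x)v|^2}.
\]

\begin{lem}\label{l:contraction}
There are $\alpha,\tau\in(0,1)$ and $C>0$ such that $\E_x\,\Theta_W(\xi)^\alpha\le C\tau^n$ for all $\xi$ and $n$.
\end{lem}

\begin{proof}
We have $\log\Theta_W(\xi)=\log\gamma(B_W(x))+2Y$, where $Y=\log(\|B_W(x)\|/|B_W(x)v|)$ lies in $[0,n\log D]$. By Lemma~\ref{l:good} with $\eps=1$ and $V=vv^*$,
\[
\Prob_x(Y>k\log D-\log c)\le C\kappa^k\qquad(k\le n).
\]
Hence $\E_xY\le C_0$, with $C_0$ independent of $n$ and $\xi$. Apply Lemma~\ref{l:good} again, now with $\eps=e^{-4C_0-2}$, $V=\Id$ and $k=n$. For a large fixed $n=n_0$, \eqref{e:good} has probability at least $1/2$. Since $\gamma\le1$, we get $\E_x\log\gamma(B_W(x))\le-2C_0-1$, and so $\E_x\log\Theta_W(\xi)\le-1$.

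For $n=n_0$ the variable $\log\Theta_W(\xi)$ is uniformly bounded. Therefore
\[
\sup_\xi\E_x\,\Theta_W(\xi)^\alpha\le1-\alpha+O(\alpha^2)<1
\]
for small $\alpha>0$. Finally, this supremum is submultiplicative in $n$, by the Markov property and the inequality $\Theta_{IJ}(\xi)\le\Theta_I(\xi)\Theta_J(\xi I)$.
\end{proof}

\subsection{The spectral gap}
Let $N_U(W)$ denote the number of occurrences of a word $U$ in $W$.

\begin{prop}\label{p:gap}
There is $t_*\in(0,1)$ with the following property. For every word $U$ there are $s_U>0$ and a real analytic function $P_U$ on $(-t_*,t_*)\times(-s_U,s_U)$ such that, for $(t,s)$ in this rectangle,
\begin{equation}\label{e:vector}
\sum_{W\in\Sigma_n}e^{sN_U(W)}|B_W(x)v|^t\asymp e^{nP_U(t,s)}|v|^t\qquad(n\ge0,\ x\in\Sigma^-,\ v\ne0).
\end{equation}
\end{prop}

\begin{proof}
For $\xi=(x,\bar v)$ and $\tilde\xi=(\tilde x,\bar w)$ with $x_0=\tilde x_0$, put $\Delta(\xi,\tilde\xi)=d(x,\tilde x)^\theta+d(\bar v,\bar w)$. Take $|v|=|w|=1$ and let $G=B_W(x)$. By \eqref{e:pasts},
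\[
d\bigl(\overline{Gv},\overline{B_W(\tilde x)w}\bigr)\le\frac{\|\wedge^2G\|\,|v\wedge H_1w|}{|Gv|\,|GH_1w|}+\|H_2-\Id\|.
\]
Here $|v\wedge H_1w|\le C\Delta(\xi,\tilde\xi)$, $|GH_1w|\asymp|B_W(\tilde x)w|$ and $\|\wedge^2G\|\asymp\|\wedge^2B_W(\tilde x)\|$. Consequently
\begin{equation}\label{e:lip}
\Delta(\xi W,\tilde\xi W)\le C\Bigl(\sqrt{\Theta_W(\xi)\Theta_W(\tilde\xi)}+2^{-n\theta}\Bigr)\Delta(\xi,\tilde\xi).
\end{equation}

For $f:\Sigma^-\times\PR\to\mathbb C$ let $|f|_\alpha$ be the supremum of $|f(\xi)-f(\tilde\xi)|/\Delta(\xi,\tilde\xi)^\alpha$ over all such pairs of distinct points. Let $\HH$ be the Banach algebra of functions with $\|f\|=\|f\|_\infty+|f|_\alpha<\infty$. Define the Markov operator $\LL$ on $\HH$ by $\LL f(\xi)=\sum_{a\in\Sigma_1}\Prob_x(a)f(\xi a)$, so that $\LL^nf(\xi)=\E_xf(\xi W)$. Note that $\Prob_x=\Prob_{\tilde x}$ when $x_0=\tilde x_0$. So \eqref{e:lip}, the Cauchy--Schwarz inequality and Lemma~\ref{l:contraction} give
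\[
|\LL^nf|_\alpha\le C(\tau^n+2^{-n\theta\alpha})\,|f|_\alpha .
\]
Let $\HH_0$ be the invariant subspace of functions of $x_0$ alone. The quotient norm on $\HH/\HH_0$ is equivalent to $|\cdot|_\alpha$, so $\LL$ has spectral radius less than $1$ on $\HH/\HH_0$. On $\HH_0$ it is a primitive stochastic matrix, so the same holds on $\HH_0/\mathbb C1$, and therefore on $\HH/\mathbb C1$. As $\LL1=1$, it follows that $\|\LL^{n+1}-\LL^n\|$ decays exponentially and that $\LL^n$ converges in norm to a projection onto the constants.

Let $g$ be the indicator function of the pasts that end with $U$, and for $|u|=1$ let $\varphi(xa,\bar u)=-\log|B_a(x)^{-1}u|$. Both functions belong to $\HH$, and $\varphi(\xi a)=\log|B_a(x)v|$. By Theorem~\ref{t:kato} there is $\delta>0$ such that, for all $\phi\in\HH$ with $\|\phi\|<2\delta$, the operator $\mathcal M=\LL(e^\phi\,\cdot\,)$ lies in the neighborhood given there and $\|\Pi(\mathcal M)1-1\|_\infty\le1/2$. Choose $t_*\in(0,1)$ with $t_*\|\varphi\|\le\delta$; this choice does not involve $U$. Let $s_U=\delta/\|g\|$ and take $\phi=t\varphi+sg$. Along $W$ the values of $g$ add up to $N_U(W)$, with an error at most $|U|$. So, by \eqref{e:parry},
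\[
\mathcal M^n1(x,\bar v)\asymp\Lambda^{-n}\sum_{W\in\Sigma_n}e^{sN_U(W)}|B_W(x)v|^t\qquad(|v|=1).
\]
The functions $\mathcal M^n1$ are positive and continuous, and $\rho(\mathcal M)^{-n}\mathcal M^n1\to\Pi(\mathcal M)1$ uniformly. Hence $\rho(\mathcal M)>0$ and $\mathcal M^n1\asymp\rho(\mathcal M)^n$. By homogeneity in $v$, \eqref{e:vector} holds with $P_U(t,s)=\log(\Lambda\rho(\mathcal M))$.
\end{proof}

\section{Gibbs measures and equilibrium states}\label{s:gibbs}

We now prove Theorem~\ref{t:A}.

\subsection{Partition sums}
Let $|t|<t_*$ and $|s|<s_U$. In \eqref{e:vector} replace $v$ by $Vv$, with $V$ invertible, and integrate over $|v|=1$. Applying \eqref{e:sphere} on both sides, we obtain
\begin{equation}\label{e:matrix}
\sum_{W\in\Sigma_n}e^{sN_U(W)}\|B_W(x)V\|^t\asymp e^{nP_U(t,s)}\|V\|^t .
\end{equation}
Take $V=\Id$ and add these estimates over one past $x$ for each last symbol. By \eqref{e:words},
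\begin{equation}\label{e:pressure}
\sum_{W\in\Sigma_n}e^{sN_U(W)}\|\A(W)\|^t\asymp e^{nP_U(t,s)}.
\end{equation}
In particular $P(t)=P_U(t,0)$, so $P$ is real analytic on $(-t_*,t_*)$.

\begin{lem}\label{l:sums}
After decreasing $t_*$ if necessary, we have for every $t>-t_*$, every word $I$ and every $n\ge0$,
\[
\sum_{J\in\Sigma_n}\|\A(IJ)\|^t\ \asymp\ e^{nP(t)}\|\A(I)\|^t\ \asymp\ \sum_{J\in\Sigma_n}\|\A(JI)\|^t .
\]
In particular, $Z_n(t)\asymp e^{nP(t)}$.
\end{lem}

\begin{proof}
The second estimate is the first one for the adjoint cocycle of \S\ref{ss:typical}, which has the same pressure. So we take the smaller of the two values of $t_*$ and prove the first. For $|t|<t_*$ it is \eqref{e:matrix} with $s=0$, the past $xI$ and $V=B_I(x)$.

For $t\ge0$, submultiplicativity and Corollary~\ref{c:qm} give
\[
c\,Z_kZ_n\le Z_{k+m+n}\le Z_mZ_{k+n}\le Z_mZ_kZ_n .
\]
Thus $Z_{k+n}\asymp Z_kZ_n$, and Fekete's lemma, used in both directions, yields $Z_n\asymp e^{nP(t)}$. For $n>m$ the same two facts give
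\[
c\,\|\A(I)\|^tZ_{n-m}\le\sum_{J\in\Sigma_n}\|\A(IJ)\|^t\le\|\A(I)\|^tZ_n .
\]
For $n\le m$ the estimate is immediate.
\end{proof}

\subsection{Existence}
Fix $t>-t_*$. Choose a point $y_W\in[W]$ for each word $W$, and let
\[
\nu_n=\frac1{Z_n(t)}\sum_{W\in\Sigma_n}\|\A(W)\|^t\,\delta_{y_W}.
\]
For $0\le k\le n-|I|$, we sum first over the letters to the right of $I$ and then over those to its left. Lemma~\ref{l:sums} gives $\nu_n(\sigma^{-k}[I])\asymp e^{-|I|P(t)}\|\A(I)\|^t$. Let $\mu_t$ be a weak$^*$ limit point of $\frac1n\sum_{k<n}\sigma^k_*\nu_n$. It is invariant and, since cylinders are open and closed,
\begin{equation}\label{e:gibbs}
\mu_t[I]\asymp e^{-|I|P(t)}\|\A(I)\|^t .
\end{equation}
By \eqref{e:bd}, $\mu_t$ is a Gibbs measure.

For any invariant probability measure $\eta$, any word $U$ and any real $t,s$, bounded distortion and Jensen's inequality give
\begin{equation}\label{e:jensen}
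\begin{split}
h_\eta(\sigma)+t\lambda_1(\eta,\A)+s\,\eta[U]&=\lim_{n\to\infty}\frac1n\sum_{W\in\Sigma_n}\eta[W]\log\frac{e^{sN_U(W)}\|\A(W)\|^t}{\eta[W]}\\
&\le\limsup_{n\to\infty}\frac1n\log\sum_{W\in\Sigma_n}e^{sN_U(W)}\|\A(W)\|^t .
\end{split}
\end{equation}
For $s=0$ the last expression is $P(t)$, and by \eqref{e:gibbs} equality holds for $\eta=\mu_t$. So $\mu_t$ is an equilibrium state, and every equilibrium state $\eta$ satisfies $h_\eta(\sigma)+t\lambda_1(\eta,\A)=P(t)$.

\subsection{Uniqueness and the derivative of the pressure}\label{ss:unique}

\emph{Case 1: $|t|<t_*$.} Let $\eta$ be an equilibrium state for $t\Phi_\A$ and let $U$ be a word. By \eqref{e:pressure} and \eqref{e:jensen}, the affine function
\[
(t',s)\longmapsto h_\eta(\sigma)+t'\lambda_1(\eta,\A)+s\,\eta[U]
\]
lies below the differentiable function $P_U$, and the two agree at $(t,0)$. So they have the same gradient there:
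\[
\lambda_1(\eta,\A)=P'(t),\qquad\eta[U]=\partial_sP_U(t,0).
\]
As $U$ is arbitrary, the second identity determines $\eta$, and so $\eta=\mu_t$. The first identity completes the proof of item (2).

\medskip
\emph{Case 2: $t\ge0$.} We first check that $\mu_t$ is mixing; this part is valid for all $t>-t_*$. Let $\FF_a^b$ be the $\sigma$-algebra generated by the coordinates in $[a,b]$. By \eqref{e:gibbs}, the word $K$ of Corollary~\ref{c:qm} satisfies $\mu_t[IKJ]\ge c\,\mu_t[I]\mu_t[J]$. Summing over cylinders and approximating, we get for every $k$
\begin{equation}\label{e:lower}
\mu_t(E\cap F)\ge c\,\mu_t(E)\mu_t(F)\qquad(E\in\FF_{-\infty}^k,\ F\in\FF_{k+m+1}^\infty).
\end{equation}
If $F\in\bigcap_k\FF_k^\infty$, this inequality extends to all Borel sets $E$, and the choice $E=\Sigma\setminus F$ gives $\mu_t(F)\in\{0,1\}$. Thus $\mu_t$ has trivial tail, so it is mixing and in particular ergodic.

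Now let $t\ge0$ and let $\eta$ be an equilibrium state. By sub-additivity,
\[
-\sum_{W\in\Sigma_n}\eta[W]\log\eta[W]\ge nh_\eta(\sigma),\qquad\sum_{W\in\Sigma_n}\eta[W]\log\|\A(W)\|\ge n\lambda_1(\eta,\A).
\]
Together with \eqref{e:gibbs}, this gives
\[
\sum_{W\in\Sigma_n}\eta[W]\log\frac{\eta[W]}{\mu_t[W]}\le n\bigl(P(t)-h_\eta(\sigma)-t\lambda_1(\eta,\A)\bigr)+C=C .
\]
By invariance, the densities $f_n$ of $\eta$ with respect to $\mu_t$ on $\FF_{-n}^n$ satisfy $\int f_n\log f_n\,d\mu_t\le C$. They therefore form a uniformly integrable martingale, and $\eta\ll\mu_t$. Since $\mu_t$ is ergodic, $\eta=\mu_t$. This proves Theorem~\ref{t:A}.\qed

\section{Proof of Theorem~\ref{t:B}}\label{s:mixing}

Let $\psi'(n)$ and $\psi^*(n)$ be the infimum and the supremum of $\mu_t(E\cap F)/(\mu_t(E)\mu_t(F))$ over sets $E\in\FF_{-\infty}^0$ and $F\in\FF_n^\infty$ of positive measure. As in \cite{Pir,MV}, we use a theorem of Bradley \cite[Theorem 1]{Bra}: \emph{for a stationary mixing process, $\psi'(n)\to1$ unless $\psi'(n)=0$ for all $n$, and $\psi^*(n)\to1$ unless $\psi^*(n)=\infty$ for all $n$.}

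Let $t>-t_*$. We saw in \S\ref{ss:unique} that $\mu_t$ is mixing, and $\psi'(m+1)>0$ by \eqref{e:lower}. Hence $\psi'(n)\to1$. For finite partitions $\{E_i\}\subset\FF_{-\infty}^0$ and $\{F_j\}\subset\FF_n^\infty$ we have
\[
\sum_{i,j}|\mu_t(E_i\cap F_j)-\mu_t(E_i)\mu_t(F_j)|\le2(1-\psi'(n)),
\]
so $\mu_t$ is weak Bernoulli. If $t\ge0$, then \eqref{e:gibbs} and submultiplicativity give $\mu_t[IJ]\le C\mu_t[I]\mu_t[J]$. Thus $\psi^*(1)<\infty$, so $\psi^*(n)\to1$ as well, and \eqref{e:psi} follows.

For the last assertion, take the full shift on $\{1,2\}$ and $\A(x)=A_{x_0}$, where $A_1=\mathrm{diag}(5/4,4/5)$ and $A_2$ is the rotation by $\pi/4$. This cocycle is fiber-bunched with $\theta=1$. Let $p$ be the constant sequence $1$, and let $z$ differ from $p$ only in coordinate $0$. Then $T=A_1^{-1}A_2$ has no zero entry, so $\A$ is $1$-typical. If $n\equiv2\pmod4$, then $A_1^kA_2^nA_1^k=A_2^n$ has norm $1$. By \eqref{e:gibbs},
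\[
\frac{\mu_t[1^k2^n1^k]}{\mu_t[1^k]^2}\asymp e^{-nP(t)}(5/4)^{-2kt}.
\]
For $t<0$ this tends to infinity with $k$, so the supremum in \eqref{e:psi} is infinite for all such $n$. A quasi-Bernoulli measure would keep the ratio bounded away from $0$ and $\infty$ for $n=2$, and this fails whenever $t\ne0$.\qed

\end{document}
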